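\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{sublem}[thm]{Sublemma}

\def\NP{\textup{NP}}
\def\SP{\textup{\#P}}
\def\Z{\mathbb{Z}}
\def\R{\mathbf{R}}
\def\G{\Gamma}
\def\push{\mathrm{push}}
\def\pull{\mathrm{pull}}
\def\sw{\mathrm{switch}}

\title{Tiling simply connected regions with three squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
R\'emila showed that tileability of simply connected regions by two fixed rectangles is decidable in polynomial time. Pak and Yang found at most $10^6$ rectangles for which the problem is \NP-complete, and conjectured that three are enough. The best known bound was~$111$. We prove the conjecture, using three squares. We also prove that counting tilings of simply connected regions is \SP-complete for two squares, of sides $2$ and~$3$. Both numbers of tiles are optimal unless $\textup{P}=\NP$.
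\end{abstract}
\maketitle

\section{Introduction}

The complexity of tiling a finite region with a fixed set of tiles depends on whether the region may have holes. With holes, two bars already give an \NP-complete problem~\cite{BNRR}. Without holes, height functions give polynomial time algorithms for two bars~\cite{KK} and, by a theorem of R\'emila~\cite{Rem}, for any two rectangles.

Pak and Yang~\cite{PY} proved that these algorithms do not extend to all sets of rectangles, unless $\textup{P}=\NP$. They constructed at most $10^6$ rectangles for which tileability of simply connected regions is \NP-complete. The number was lowered to $117$ by J.~Yang~\cite{Yang}, and to $111$ by C.~Yang and Zhang~\cite{YZ}. In \cite[\S7.5]{PY} it was conjectured that the right number is three. We prove this conjecture.

\begin{thm}[Main Theorem]\label{thm-main}
Tileability of simply connected regions by the three squares of sides $5$, $1002$ and $1004$ is \NP-complete. This remains true when the regions are skew Young diagrams.
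\end{thm}

In the proof we view a tiling as a braid whose strands are columns of tiles. Two strands can cross only at a height where both have a joint between tiles. We first show that it is \NP-hard to schedule such crossings, and then show that suitable widths force every tiling to be a schedule. The same proof settles the version with rotations.

\begin{cor}\label{cor-rot}
If tiles may be rotated, then tileability of simply connected regions by the two rectangles $[5\times5]$ and $[1002\times1004]$ is \NP-complete.
\end{cor}

Pak and Yang also proved that counting tilings of simply connected regions is \SP-complete for a set of at most $10^6$ rectangles, and predicted that here the number can be lowered to two \cite[\S7.7]{PY}. We confirm this by a different argument, which goes through square ice.

\begin{thm}\label{thm-count}
Counting tilings of simply connected regions by the two squares of sides $2$ and~$3$ is \SP-complete under polynomial time Turing reductions.
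\end{thm}

Unless $\textup{P}=\NP$, none of these three results holds with fewer rectangles. For the first two this is R\'emila's theorem. For the third, a single rectangle gives at most one tiling, which can be found greedily. Related work and the remaining questions are discussed in Section~\ref{s:fin}.

\section{Definitions and basic results}\label{s:def}

\subsection{Tiles and regions}
A \emph{region} is a finite union of unit squares of the grid, with connected interior. As an input, it is given by the list of its squares. A \emph{skew Young diagram} is a region whose rows are intervals, with both endpoints moving weakly to the left as we go up. Such a region is simply connected. Tilings use translations only, except in Corollary~\ref{cor-rot}.

Write $[w\times h]$ for the rectangle of width $w$ and height $h$. Throughout, $p=1002$ and $q=1004$. For positive integers $a,b,c$, let $\R(a,b,c)$ consist of the tiles
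$$W=[a\times5],\qquad P=[b\times p],\qquad Q=[c\times q].$$
The triple $(a,b,c)$ is \emph{rigid} if $ia+jb+kc=a+b+c$ has no solution in nonnegative integers other than $i=j=k=1$. In that case the sum of any subset of $\{a,b,c\}$ also has only one such representation, as we see by adding the missing terms.

\subsection{Strands and schedules}\label{ss:strands}
A \emph{strand} has a \emph{type} $W$, $P$ or $Q$, a \emph{start} and an \emph{end}. The start and the end are integers, and the end exceeds the start by a positive multiple of the height $h$ of the type. The \emph{joints} of the strand are the integers from the start to the end, inclusive, in steps of~$h$.

A \emph{walker} is a strand of type $W$. A \emph{station} is a strand of type $P$, or a strand of type $Q$, or one of each with the same start and the same end. A \emph{strand system} consists of a nonempty list of stations and a nonempty list of walkers, both read from left to right, such that:
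\begin{enumerate}
\item[(S1)] along each list, the starts strictly decrease, and so do the ends;
\item[(S2)] consecutive members of a list have no joint in common;
\item[(S3)] every station starts before every walker starts, and ends after every walker ends.
\end{enumerate}

A \emph{schedule} assigns to each integer \emph{height} $y$ a left-to-right order $w_y$ of the strands with $\text{start}\le y<\text{end}$. The order $w_y$ must arise from $w_{y-1}$ in three steps:
\begin{enumerate}
\item[(i)] add on the left the strands which start at $y$;
\item[(ii)] permute the strands within each \emph{run}, that is, within each maximal block of consecutive strands having a joint at $y$;
\item[(iii)] delete the strands which end at $y$, which must now be the rightmost ones.
\end{enumerate}
One strand \emph{passes} another at height $y$ if step~(ii) takes it from the left of the other to its right. By (S3), every walker has to pass every strand of every station.

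\begin{lem}\label{lem-runs}
In a schedule, or an initial part of one, the stations appear in the order of their list, and so do the walkers. Each run has at most one strand of each type.
\end{lem}

\begin{proof}
Use induction on $y$. By (S1), the stations present after step~(i) form an interval of their list, in the correct order. A run meeting two stations would meet two consecutive ones, contrary to (S2). So a run meets at most one station, and step~(ii) keeps the stations in order. The same argument applies to walkers.
\end{proof}

\subsection{Square ice}
An \emph{ice configuration} $\omega$ gives every edge of the grid $\Z^2$ the value $0$ (\emph{empty}) or $1$ (\emph{occupied}), so that the four edges at each vertex obey the \emph{ice rule}
$$\omega(\text{west})+\omega(\text{south})=\omega(\text{east})+\omega(\text{north}).$$
Given a finite set $D\subset\Z^2$, an edge is \emph{inner} if both its ends are in $D$, and \emph{outer} otherwise. We call $D$ a \emph{domain} if $\Z^2\setminus D$ induces a connected graph, and the inner edges are exactly the sides of the unit squares of some region.

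In the problem \textsc{\#Ice} we are given a domain $D$ and an ice configuration $\omega_0$, and we count the ice configurations which agree with $\omega_0$ on all outer edges. The input lists $\omega_0$ on the edges meeting a box around $D$. Occupied edges leaving the box continue as straight rays, and all other edges outside the box are empty.

\subsection{Complexity}
Our tiling problems clearly belong to \NP{} and \SP, respectively. For hardness we use two known results. An instance of \textsc{Monotone $1$-in-$3$ SAT} is a collection of \emph{clauses}, each a set of three boolean variables. It is \emph{satisfiable} if some assignment gives the value $1$ to exactly one variable of each clause.

\begin{thm}[{\cite{Sch}, see \cite[LO4]{GJ}}]\label{thm-sat}
\textsc{Monotone $1$-in-$3$ SAT} is \NP-complete.
\end{thm}

\begin{thm}[\cite{DL}]\label{thm-pm}
Counting perfect matchings of $3$-regular bipartite graphs is \SP-complete.
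\end{thm}

\section{Reduction lemmas}

The first two lemmas give the Main Theorem. The last two are independent of them and give Theorem~\ref{thm-count}. Starts and ends of strands are written in unary.

\begin{lem}[First Reduction Lemma]\label{lem-1}
From an instance of \textsc{Monotone $1$-in-$3$ SAT} one can construct in polynomial time a strand system which has a schedule if and only if the instance is satisfiable.
\end{lem}

\begin{lem}[Second Reduction Lemma]\label{lem-2}
Fix a rigid triple $(a,b,c)$. From a strand system one can construct in polynomial time a skew Young diagram which is $\R(a,b,c)$-tileable if and only if the system has a schedule.
\end{lem}

\begin{lem}[Third Reduction Lemma]\label{lem-3}
Perfect matchings of $3$-regular bipartite graphs can be counted in polynomial time with an oracle for \textsc{\#Ice}.
\end{lem}

\begin{lem}[Fourth Reduction Lemma]\label{lem-4}
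From an instance of \textsc{\#Ice} one can construct in polynomial time a simply connected region whose tilings by $[2\times2]$ and $[3\times3]$ are in bijection with the configurations being counted.
\end{lem}

\section{Proof of the First Reduction Lemma (Lemma~\ref{lem-1})}

\subsection{General setup}
The stations will form a memory tape. A station with two strands stores one bit in their order, and the bit can change only at their common joints, which are rare. Each walker crosses the whole tape. The time it needs depends on the bits it meets, so its end is a deadline which imposes a condition on these bits. We use such conditions to copy the variables, permute them and check the clauses.

Let the instance have $N\ge3$ variables and at least one clause. Put
$$L=\operatorname{lcm}(p,q)=502\,p,$$
and note that $L$ is prime to $5$. A strand of height $h\in\{p,q\}$ has \emph{phase} $\phi$ if its joints are congruent to $5\phi$ modulo $h$. Starts and ends of stations will be chosen in \S\ref{ss:rounds}.

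\subsection{Gates}
The list of stations is $U_0,G_1,U_1,\dots,G_K,U_K$. The \emph{post} $U_j$ is a single strand of type $P$ and phase $c_j$, where $c_0=0$. The \emph{gate} $G_j$ is of one of the following kinds, where $c=c_{j-1}$.
$$
\begin{array}{l|c|c|c}
G_j & \text{phase of its $P$ strand} & \text{phase of its $Q$ strand} & c_j\\ \hline
\push(i) & \text{none} & c+pi-1 & c+p\\
\pull(i) & \text{none} & c+pi+1 & c+p+2\\
\sw(i),\ i\in\{0,251\} & c+501 & c+pi+501 & c+p
\end{array}
$$
Posts have even joints and gates have odd joints, so the stations satisfy (S2). A $\sw(0)$ has \emph{value} $1$ when its $Q$ strand is on the left, and a $\sw(251)$ has value $1$ when its $P$ strand is on the left. Otherwise the value is~$0$.

For integers $z,m$, let $W(z,m)$ be the walker with
$$\text{start}=5pz+mL,\qquad \text{end}=5(c_K+pz)+mL.$$
At its joint $5s+mL$ we say that its \emph{clock} shows $s$. It shares this joint with a strand of height $h$ and phase $\phi$ exactly when $s\equiv\phi\pmod h$. In particular, it can pass $U_j$ only when $s=c_j+p\ell$ for an integer $\ell$, which we call the \emph{level}.

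Suppose that a walker passes $U_{j-1}$ at level $\ell$, and then passes each further strand at the first opportunity. Denote by $g_j(\ell)$ the level at which it passes $U_j$. If $G_j$ is a switch, we assume here that its value stays fixed. The function $g_j$ is nondecreasing and does not depend on the walker.

\begin{sublem}\label{sl-gates}
If $G_j$ is $\push(i)$ or $\pull(i)$, then $g_j(\ell)=\ell$ for $\ell\not\equiv i\pmod{502}$. For $\ell\equiv i$ we have $g_j(\ell)=\ell+1$ and $g_j(\ell)=\ell-1$, respectively. If $G_j$ is a switch of value $x$, then
$$g_j(\ell)=\ell+x\quad(1\le\ell\le250),\qquad g_j(\ell)=\ell+1-x\quad(252\le\ell\le501).$$
\end{sublem}

\begin{proof}
Measure the clock from $c+p\ell$. Let $d\in\{0,\dots,501\}$ be the residue of $\ell-i$ modulo $502$, and recall that $p\equiv-2\pmod q$.

In a push, the $Q$ strand is passed at time $(2d-1)\bmod q$. This is $p+1$ if $d=0$, and is less than $p$ otherwise. Levels $\ell$ and $\ell+1$ of $U_j$ come at times $p$ and $2p$, which gives the claim.

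In a pull, the $Q$ strand is passed at time $2d+1$. This is $1$ if $d=0$, and lies in $[3,p+1]$ otherwise. Levels $\ell-1$ and $\ell$ of $U_j$ come at times $2$ and $p+2$.

In a switch, the $P$ strand can be passed at times $501$ and $501+p$, and the $Q$ strand at times $t$ and $t+q$, where $t=(501+2d)\bmod q$. If $1\le d\le250$, then $501<t<p$. The new level is then $\ell$ if $P$ is on the left, and $\ell+1$ if $Q$ is on the left. If $252\le d\le501$, then $0<t<501$, and the two outcomes are exchanged. This is the claim for $i=0$. Taking $i=251$ exchanges the two ranges of~$\ell$, and also reverses the definition of the value.
\end{proof}

\subsection{Tests}
The tape has $2N$ switches, in the order $u_1,v_1,\dots,u_N,v_N$. Each $u_i$ is a $\sw(251)$, and each $v_i$ is a $\sw(0)$. We use the six \emph{tests} below. A test is a family of sets of switches, and it \emph{holds} if each of its sets has exactly one switch of value~$1$.
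$$
\begin{array}{c|l|c|c}
\text{test} & \text{sets} & \text{low base} & \text{high base}\\ \hline
1 & \{u_i,v_i\}\ \text{for } 1\le i\le N & 1 & 310\\
2 & \{u_1,v_2\},\ \text{and } \{u_i,v_i\}\ \text{for } 3\le i\le N & 18 & 327\\
3 & \{v_1,u_2\} & 35 & 344\\
4 & \{v_i,u_{i+1}\}\ \text{for } 1\le i<N & 52 & 361\\
5 & \{u_1,v_N\} & 69 & 378\\
6 & \{u_1,u_2,u_3\} & 86 & 395
\end{array}
$$
The sets of any one test span disjoint intervals of the tape. Each of the twelve \emph{bases} $z$ has a \emph{track} of levels $z,z+1,\dots,z+6$. These tracks are disjoint. On a low track a switch adds its value $x$ to the level, and on a high track it adds $1-x$.

Fix a track, and write levels and the arguments of pushes and pulls relative to its base. Define three sequences of gates, read from left to right.
\begin{itemize}
\item \emph{Double}: pushes at $2,3,1$. This sends $0,1,2$ to $0,2,4$.
\item \emph{Halve}: pulls at $1,2,3,2,4,3,5,4,3$. This sends $k$ to $\lfloor k/2\rfloor$ for $0\le k\le5$.
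\item \emph{Check $\beta$}, for $\beta\in\{1,2\}$: pushes at $\beta+1,\dots,5$, then pulls at $\beta,\dots,1$. This sends $0,\dots,\beta$ to $0$, and $\beta+1,\dots,5$ to $6$.
\end{itemize}
Now take the test to which the track belongs. If a switch is in none of its sets, put Double before the switch and Halve after it. After the last switch of each set $S$, put Check~$1$ if the track is low, and Check~$|S|-1$ if it is high. Between two consecutive switches, the gates following the first come before the gates preceding the second.

Do this for all twelve tracks, ordering the gates of different tracks arbitrarily within each gap. This completes the tape, with $K=O(N)$. For every base $z$ there is no pull at $z$ or at $z+6$. Hence:
\begin{equation}\label{eq-barrier}
\text{a level which is at least $z$, or at least $z+6$, stays so under every gate.}
\end{equation}
For a switch this holds at all levels, even if its value changes. Indeed, its joints are odd, so the walker passes $U_j$ strictly later than $U_{j-1}$, and $c_j=c_{j-1}+p$.

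\begin{sublem}\label{sl-tests}
Fix the values of all switches. Let $z$ be the low \textup{(}respectively, high\textup{)} base of a test, and put $\ell_0=z$, $\ell_j=g_j(\ell_{j-1})$. If every set of the test has at most \textup{(}respectively, at least\textup{)} one switch of value $1$, then $z\le\ell_j\le z+5$ for all $j$, and $\ell_K=z$. Otherwise $\ell_K\ge z+6$.
\end{sublem}

\begin{proof}
Gates of other tracks fix all levels of this track. The relative level counts the ones (respectively, zeros) met so far in the current set. This count $k$ is at most $2$ before each switch. A switch outside the sets does not affect it, since $k$ goes to $2k$, then to $2k$ or $2k+1$, and back to $k$. At the end of a set, Check resets the count to $0$ if the condition is met, and sends it to $6$ if not. In the latter case apply~\eqref{eq-barrier}.
\end{proof}

\subsection{Rounds}\label{ss:rounds}
There are rounds $r=0,1,\dots,R-1$, and in each round we \emph{run} a nonempty set of tests, specified in \S\ref{ss:sat}. To run a test with low base $z$ and high base $z'$ in round $r$ is to include the walkers $W(z,r)$ and $W(z',r-3)$.

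The \emph{window} of $W(z,m)$ is the interval $[\theta,\theta+31]$, where $\theta=5z+502m$. In round $r$ the numbers $\theta-502r$ are as follows.
$$
\begin{array}{c|ccc|ccc}
\text{test}&1&2&3&4&5&6\\ \hline
\text{low}&5&90&175&260&345&430\\
\text{high}&44&129&214&299&384&469
\end{array}
$$
Thus all windows are disjoint. A walker starts at $p\theta$ and ends at $p\theta+5c_K$, so listing the walkers by decreasing $\theta$ gives (S1). Low and high walkers alternate in this list, and consecutive values of $m$ differ by $3$ or $4$. The joints of a walker are congruent to $mL$ modulo $5$, so (S2) holds.

The two strands of a switch have their common joints at the heights $5(c_{j-1}+pi+501)+L\Z$. So every station has a possible start or end among any $L$ consecutive integers. We choose the starts and ends greedily to satisfy (S1) and (S3). This gives a strand system with all heights $O(N+R)$ in absolute value.

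Define the \emph{local time} of the height $y$ at the gate $G_j$ to be $(y-5c_{j-1})/p$. Suppose that $W(z,m)$ passes both $U_{j-1}$ and $U_j$ at levels in $[z,z+5]$. Then both local times lie in its window, since they are at least $\theta$ and at most $\theta+25+5(p+2)/p$.

The switches $v_i$ can change only at local times $2.5+502\Z$, and the switches $u_i$ only at local times $253.5+502\Z$. These avoid all windows. Denote by $u_i^r$ the value of $u_i$ just before local time $502r+253.5$, and by $v_i^r$ the value of $v_i$ just after local time $502r+2.5$. In round $r$, the windows of tests $1,2,3$ \emph{see} the values $(u^r,v^r)$, and the windows of tests $4,5,6$ see the values $(u^{r+1},v^r)$.

\begin{sublem}\label{sl-schedule}
A schedule exists if and only if the vectors $u^r,v^r\in\{0,1\}^N$ can be chosen so that every test which is run holds for the values it sees.
\end{sublem}

\begin{proof}
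Take a schedule and a walker $W(z,m)$. Let $\lambda_j$ be the level at which it passes $U_j$ for the first time; it may also move backwards. Its start and end give $\lambda_0\ge z$ and $\lambda_K\le z$. If one strand stays to the left of another, the walker cannot pass the second before it has passed the first. So $\lambda_j\ge g_j(\lambda_{j-1})$ at pushes and pulls, while $\lambda_j\ge\lambda_{j-1}$ at switches. By~\eqref{eq-barrier}, all $\lambda_j$ lie in $[z,z+5]$.

Consequently, the walker first crosses each switch within its window, where the value is constant and is the one seen by its test. With these values, $\lambda_j\ge g_j(\lambda_{j-1})$ holds at every gate. Monotonicity gives $\ell_K\le\lambda_K\le z$, in the notation of Sublemma~\ref{sl-tests}. Applying that sublemma to both walkers of a test, we see that the test holds.

Conversely, suppose the vectors are given. Give each switch its first value at its start, and exchange its strands at their common joints as required. Let each walker pass $U_0$ at its start, and every further strand at the first opportunity. By Sublemma~\ref{sl-tests} and induction on $j$, its levels stay in $[z,z+5]$, it meets the intended values, and it passes $U_K$ exactly at its end. The windows are disjoint, so there is never more than one walker between two consecutive posts, and there is none when the switch between them changes. Thus every move exchanges two adjacent strands at a common joint, and simultaneous moves involve different strands. This is a schedule.
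\end{proof}

\subsection{Reduction construction}\label{ss:sat}
In every round we run tests $4$ and $5$. In a \emph{plain} round we also run test $1$, and in a \emph{swap} round we also run tests $2$ and $3$. For any given $u^r$, these tests hold for exactly one choice of $v^r$ and $u^{r+1}$. Namely, $v^r$ is the complement of $u^r$, with the first two entries exchanged in a swap round, and $u^{r+1}$ is the complement of $v^r$ shifted cyclically by one place.

So each $u^r$ is a known permutation of $u^0$, which we regard as an assignment to the variables. A sequence of $N$ rounds, one of them a swap round, performs any desired adjacent transposition. For each clause in turn, use $O(N^2)$ rounds, and at least one, to bring its variables to the first three places. In the last of these rounds also run test~$6$.

All these tests can hold if and only if some $u^0$ satisfies every clause. By Sublemma~\ref{sl-schedule}, this proves Lemma~\ref{lem-1}. \qed

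\section{Proof of the Second Reduction Lemma (Lemma~\ref{lem-2})}

Give each strand the width of its type. Let $I(y)$ be the total width of the strands with $\text{start}\le y$, and $J(y)$ the total width of those with $\text{end}\le y$. Let $\G$ have the rows
$$[-I(y),-J(y)]\times[y,y+1],$$
where $y$ ranges over the integers with $I(y)>J(y)$. Both $I$ and $J$ are nondecreasing. The overlap of rows $y-1$ and $y$ is the total width of the strands with $\text{start}<y<\text{end}$. By (S3), it is positive for all $y$ strictly between the first start and the last end. Hence $\G$ is a skew Young diagram.

Given a schedule, fill row $y$ with the strands in the order $w_y$. A strand with no joint at $y$ has the same position in rows $y-1$ and $y$. So between consecutive joints a strand covers one tile of its type, and we obtain a tiling.

Conversely, take a tiling of $\G$. We construct the orders $w_y$ from the bottom up, so that $w_y$ lists the tiles meeting row $y$. Each tile will have the type of its strand, and will extend from one joint of that strand to the next.

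Suppose $w_{y-1}$ is constructed. Perform step~(i), laying the new strands on $[-I(y),-I(y-1)]$. The strands now partition the interval $[-I(y),-J(y-1)]$. We get a second partition of this interval from the tiles meeting row $y$, followed by one extra part of the appropriate width for each strand ending at $y$.

A strand with no joint at $y$ corresponds to a tile meeting both rows, and so gives a common part of the two partitions. Therefore the interval covered by a run is a union of parts of the second partition. By Lemma~\ref{lem-runs}, its length is the sum of a subset of $\{a,b,c\}$. By rigidity, those parts have exactly the types of the strands of the run. This defines the permutation in step~(ii).

The extra parts are assigned to the rightmost strands of their types. By (S1) and Lemma~\ref{lem-runs}, these are the strands which end at $y$, so step~(iii) is legal. Every other strand of a run is assigned a tile with bottom at height $y$. This completes the induction. \qed

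\section{Proof of the Third Reduction Lemma (Lemma~\ref{lem-3})}

\subsection{General setup}
In a long horizontal strip, the paths formed by occupied edges rarely touch, and the leading term of the count is computed in an exterior algebra. Interpolation gives access to this term, and even lets us use strips of negative length. We use a small gadget, in which the touching of paths does matter, to produce a $2$-form of rank four. Products of such forms count perfect matchings.

Fix $n\ge1$, and put $M=4n+5$ and $V=\mathbb Q[x]/(x^M)$. Let $v_{a,t}\in V$ be the series $x^ae^{tx}$ with the terms of degree less than $5$ deleted. Thus $v_{a,0}=0$ for $a\le4$. The vectors
\begin{equation}\label{eq-basis}
v_{a,t}\qquad(0\le a\le3,\ \ 1\le t\le n)
\end{equation}
form a basis of $x^5V$. Indeed, the corresponding functions $x^ae^{tx}$, together with $1,x,\dots,x^4$, are a basis of solutions of a linear differential equation of order $M$ with constant coefficients, and a solution is determined by its first $M$ Taylor coefficients.

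For $0\le a\le3$ and $t,t',u\in\{0,\dots,n\}$, call the following elements of the exterior algebra $\Lambda(x^5V)$ \emph{admissible}:
\begin{gather}
v_{a,t}-v_{a,t'}-(t-t')\,v_{a+1,u},\label{eq-lin}\\
v_{0,t}\wedge v_{3,t}+v_{1,t}\wedge v_{2,t}.\label{eq-quad}
\end{gather}
In particular, $v_{a,t}$ and $v_{a,t}-v_{a,t'}$ are admissible. A product of admissible forms of total degree $4n$ is a scalar multiple of the product of the vectors~\eqref{eq-basis}, taken in a fixed order. Call this scalar its \emph{value}.

\begin{sublem}\label{sl-value}
With an oracle for \textsc{\#Ice}, the value of such a product can be computed in time polynomial in $n$.
\end{sublem}

We prove this in the next three subsections.

\subsection{Transfer matrices}
Number the rows of the grid $0,\dots,M-1$ from the bottom. The \emph{state} between two columns of vertices is the set $S=\{s_1<\dots<s_r\}$ of rows with an occupied horizontal edge. Identify it with $x^{s_1}\wedge\dots\wedge x^{s_r}\in\Lambda V$, and put $\|S\|=s_1+\dots+s_r$.

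For an interval $J$ of rows, let $T_J$ be the transfer matrix of one column of vertices in these rows, with empty edges at its top and bottom. It leaves the other rows unchanged. The states $S$ on the west and $S'$ on the east determine the vertical edges, and exactly $\|S'\|-\|S\|$ of those are occupied. Therefore
$$T_J=1+E_J+(\text{terms which raise $\|S\|$ by at least $2$}),$$
where $E_J$ is the sum of all moves of one element of $S$ up by one step, to a vacant row, within $J$. It follows that for all $m\in\Z$,
\begin{equation}\label{eq-power}
T_J^m=\sum_{d=0}^{M^2}\binom md(T_J-1)^d,
\end{equation}
which is a polynomial in $m$.

Write $T_a$ for $T_{[a,M-1]}$. Let $\Pi_a$ be the projection which kills the states with an occupied row below~$a$. Let $\psi_a$ be left multiplication by $x^a$ in $\Lambda V$. We apply it only to states above row $a$, so it adds $a$ to the state with no sign. Finally, let $B$ be the transfer matrix of a column in the rows $[0,3]$ whose bottom edge is occupied and whose top edge is empty.

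Let $k$ be a positive integer. To the forms \eqref{eq-lin} and \eqref{eq-quad} we assign, respectively, the operators
\begin{gather}
\Pi_5\;T_{a+2}^{uk}\;\Pi_{a+2}\;T_{a+1}^{(t'-u)k}\;\Pi_{a+1}\;T_a^{(t-t')k}\;\psi_a\;T_5^{-tk},\label{eq-op1}\\
\Pi_5\;T_0^{tk}\;(B\,T_5)\;(T_{[0,3]}T_5)^{-2}\;(T_{[0,2]}T_5)\;\psi_0\;T_5^{-tk}.\label{eq-op2}
\end{gather}
Both act on $\Lambda(x^5V)$. Given a product of admissible forms, compose their operators in the same order, and add an integer $s$ to each of the four exponents in~\eqref{eq-op1} and the three exponents in~\eqref{eq-op2}. Apply the result to the empty state, and let $Z(k,s)$ be the coefficient of the state $\{5,\dots,M-1\}$. By~\eqref{eq-power}, this is a polynomial in $k$ and $s$ of degree $O(n^3)$.

\subsection{The domains}
Let $s\ge nk+4$, so that all shifted exponents are at least $2$. Read the composition from right to left, and lay out the corresponding columns from west to east, one column for each bracket. The resulting set $D$ contains the rows $5,\dots,M-1$ in every column. Each column is an interval, except for those given by the brackets in~\eqref{eq-op2}. These form an arm below row $4$, joined to the rest of $D$ at its east end only. The gap in row $4$ is open at its west end, where the preceding columns have no vertices below row $5$. Hence $D$ is a domain.

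Occupy the following outer edges. For each $\psi_a$, take a ray which comes up the preceding column, turns east in row $a$ and enters $D$. For each $B$, take the vertical ray entering its column from below. Take also the horizontal rays leaving the last column in the rows $5,\dots,M-1$. Leave all other outer edges empty. The ice rule holds outside $D$, and the number of ways to fill in the inner edges is $Z(k,s)$.

Finding one such filling is an integer flow problem, solvable in polynomial time. If there is none, then $Z(k,s)=0$. Otherwise we have an instance of \textsc{\#Ice}, and the oracle returns $Z(k,s)$. Interpolating first in $s$ and then in $k$, we obtain the polynomial $Z(k,0)$ in polynomial time.

\subsection{The leading term}
Let $\Delta$ multiply each state $S$ by $k^{\|S\|}$, and let $k\to\infty$. Put $\delta=\|S'\|-\|S\|$. The entry of $(T_a-1)^d$ from $S$ to $S'$ vanishes for $d>\delta$, and equals that of $E_{[a,M-1]}^d$ for $d=\delta$. By~\eqref{eq-power}, for every integer $t$,
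$$\Delta^{-1}\,T_a^{tk}\,\Delta\ \longrightarrow\ \exp\bigl(tE_{[a,M-1]}\bigr).$$
On $\Lambda(x^aV)$, the operator $E_{[a,M-1]}$ is the derivation induced by multiplication by $x$. So the limit multiplies each factor of a product of vectors by $e^{tx}$. The projection $\Pi_a$ commutes with $\Delta$, and deletes from each factor the terms of degree less than $a$. Also, $\Delta^{-1}\psi_a\Delta=k^{-a}\psi_a$.

Conjugate~\eqref{eq-op1} by $\Delta$, multiply by $k^a$ and take the limit. The old factors lie in $x^5V$ and are unchanged, since the exponents add up to zero. The new factor $x^a$ becomes $x^a(e^{(t-t')x}-1)$ after $\Pi_{a+1}$, and
$$x^ae^{(t-u)x}-x^ae^{(t'-u)x}-(t-t')\,x^{a+1}$$
after $\Pi_{a+2}$. At the end it is the vector~\eqref{eq-lin}. So the limit is left multiplication by~\eqref{eq-lin}.

In~\eqref{eq-op2}, the copies of $T_5$ inside the brackets cancel, as they commute with the matrices acting on the rows $[0,3]$. Hence $\psi_0$ followed by the brackets is left multiplication by
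$$\Phi=B\;T_{[0,3]}^{-2}\;T_{[0,2]}\;x^0.$$
We have $T_{[0,2]}\,x^0=x^0+x^1+x^2$. On states with one element, $T_{[0,3]}$ is multiplication by $1/(1-x)$ modulo $x^4$. Thus $\Phi=B(x^0-x^1-x^3)$. By the ice rule, $Bx^r$ is the sum of $x^i\wedge x^j$ over all $0\le i<j\le3$ with $i\le r\le j$. The coefficients of $x^0\wedge x^1$ and $x^0\wedge x^2$ cancel, and we get
$$\Phi=-\,x^0\wedge x^3-x^1\wedge x^2-2\,x^1\wedge x^3-x^2\wedge x^3.$$
Now conjugate~\eqref{eq-op2} by $\Delta$ and multiply by $-k^3$. Only the first two terms of $\Phi$ survive in the limit, which is therefore left multiplication by~\eqref{eq-quad}.

We conclude that for a known integer $d$ and a known sign, $\pm k^{-d}Z(k,0)$ tends to the coefficient of $x^5\wedge\dots\wedge x^{M-1}$ in our product of forms. This limit can be read off the polynomial $Z(k,0)$. Dividing by the determinant of the basis~\eqref{eq-basis} gives the value, and proves Sublemma~\ref{sl-value}.

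\subsection{Reduction construction}
Let $G$ be a $3$-regular bipartite graph with $m$ left and $m$ right vertices. For each left vertex $i$, choose one edge $ij$ and replace it by a path $i,j',i',j$ through two new vertices. This preserves the number of perfect matchings.

Give each of the $2m$ left vertices three ordered \emph{slots}. For an old vertex $i$, the middle slot points to $j'$, and the other slots point to its other two neighbors. For the new vertex $i'$, the first slot points to $j$, the middle slot points to $j'$, and the last slot is \emph{void}. A slot points to a new vertex exactly when it is a middle slot. So every perfect matching uses exactly $m$ middle slots.

Put $n=8m$. Label the left vertices by $u=4,8,\dots,n$, and the slots of $u$ by $u-3,u-2,u-1$. For a right vertex $j$, let $t(j)$ be the first slot pointing to it. Take the product of the following admissible forms:
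\begin{enumerate}
\item $v_{0,u}$ and $v_{1,u}$, for each left vertex $u$;
\item $v_{a,t}-v_{a,t+1}+v_{a+1,u}$, for each left vertex $u$, $a\in\{1,2\}$ and $t\in\{u-3,u-2\}$;
\item for $a\in\{0,3\}$, the vector $v_{a,t}$ for each void slot $t$, and the vector $v_{a,t}-v_{a,t(j)}$ for each right vertex $j$ and each slot $t\ne t(j)$ pointing to $j$;
\item the form~\eqref{eq-quad}, for each slot $t$.
\end{enumerate}
The total degree is $4m+8m+8m+12m=4n$.

Pass to the quotient by the vectors in (1)--(3). Each of them in turn eliminates a basis vector occurring in it with coefficient $\pm1$. What remains is the basis consisting of $v_{0,t(j)},v_{3,t(j)}$ for the right vertices $j$, and $v_{a,u-3},v_{a,u-2}$ for the left vertices $u$ and $a\in\{1,2\}$. Up to sign, the value is the top coefficient of the product of the forms~(4) in this basis. In the quotient,
\begin{equation}\label{eq-rel}
v_{a,u-1}=2v_{a,u-2}-v_{a,u-3}\qquad(a=1,2).
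\end{equation}

Put $Y_j=v_{0,t(j)}\wedge v_{3,t(j)}$ and $H_t=v_{1,t}\wedge v_{2,t}$. These forms commute. A slot $t$ pointing to $j$ contributes the factor $Y_j+H_t$, and a void slot contributes $H_t$. A nonzero term of the expanded product must involve every basis vector. So it uses each $Y_j$ once, and two of the three forms $H_t$ at each left vertex. These terms correspond to the perfect matchings. By~\eqref{eq-rel},
$$H_{u-2}\wedge H_{u-1}=H_{u-3}\wedge H_{u-2},\qquad H_{u-3}\wedge H_{u-1}=4\,H_{u-3}\wedge H_{u-2}.$$
Thus all terms have the same sign, and each middle slot in the matching gives a factor of $4$. The value is $\pm4^m$ times the number of perfect matchings of $G$. Together with Sublemma~\ref{sl-value}, this proves Lemma~\ref{lem-3}. \qed

\section{Proof of the Fourth Reduction Lemma (Lemma~\ref{lem-4})}

\subsection{From ice to squares}
For an edge $e$ of $\Z^2$, let $e^-$ be the face to its west or south, and $e^+$ the face to its east or north. Given an ice configuration $\omega$, we assign a point $X(F)\in\Z^2$ to each face $F$, and a rectangle $R_e$ to each edge $e$, as follows.
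$$
\begin{array}{l|c|c}
e & X(e^+)-X(e^-) & R_e-X(e^-)\\ \hline
\text{vertical, empty} & (2,-3) & [0,2]\times[-2,0]\\
\text{vertical, occupied} & (3,-4) & [0,3]\times[-3,0]\\
\text{horizontal, empty} & (3,2) & [0,3]\times[0,3]\\
\text{horizontal, occupied} & (2,3) & [0,2]\times[0,4]
\end{array}
$$
By the ice rule, $X$ is well defined up to translation. We regard the last rectangle as two squares of side $2$. Note that $X(e^-)$ and $X(e^+)+(0,1)$ are opposite corners of $R_e$. Which corners they are depends only on the direction of $e$.

Consider a vertex, and suppose that $X=(0,0)$ on its southwest face. The ice rule says that its south and east rectangles have the same two widths as its west and north rectangles, in some order. The possible positions are these.
$$
\begin{array}{c|ll|ll}
\text{widths} & \text{south} & \text{east} & \text{west} & \text{north}\\ \hline
2,2 & [0,2]\times[-2,0] & [2,4]\times[-3,1] & [0,2]\times[0,4] & [2,4]\times[1,3]\\
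2,3 & [0,2]\times[-2,0] & [2,5]\times[-3,0] & [0,2]\times[0,4] & [2,5]\times[0,3]\\
3,2 & [0,3]\times[-3,0] & [3,5]\times[-4,0] & [0,3]\times[0,3] & [3,5]\times[0,2]\\
3,3 & [0,3]\times[-3,0] & [3,6]\times[-4,-1] & [0,3]\times[0,3] & [3,6]\times[-1,2]
\end{array}
$$
In the two middle rows, either left half may occur with either right half. Call the upper boundary of the south and east rectangles the \emph{floor} of the vertex. In all six cases, the west and north rectangles stand exactly on the floor.

The south and east edges of the vertices $(i,i+d)$, $i\in\Z$, form a staircase $\Sigma_d$. The west and north edges of the same vertices form $\Sigma_{d+1}$. The rectangles of a staircase follow one another from left to right, and we call them a \emph{layer}. Each layer stands exactly on the previous one. So we get a tiling $\pi(\omega)$ of the plane by squares of sides $2$ and $3$.

\begin{sublem}\label{sl-layer}
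Suppose a tiling of the plane by squares of sides $2$ and $3$ contains the layer given by some values on $\Sigma_d$. Then it contains the next layer, for a unique choice of values on $\Sigma_{d+1}$ obeying the ice rule at the vertices $(i,i+d)$.
\end{sublem}

\begin{proof}
Each floor begins one unit lower than the preceding floor ends. Some tile has its lower left corner at the foot of this step, and rises at least one unit above the step. So every floor has a wall at both ends.

A flat floor of length $5$ must therefore carry one square of each size, in either order. Any other floor has two pieces of equal length, $2$ or $3$. The lower piece lies between walls, so it carries one square of that side. This square is a wall for the higher piece, which then carries another.

This gives the rectangles in the table, except that on top of a square $[0,2]\times[0,2]$ we need a second square of side $2$. Its right neighbor reaches height $3$. So does the last square on the preceding floor, which stands at height $1$. Hence the second square is forced as well.
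\end{proof}

\subsection{The region}
Let $(D,\omega_0)$ be an instance of \textsc{\#Ice}, and let $X_0$ be the function $X$ for $\omega_0$. Define $\G$ as the union of the rectangles of the inner edges in $\pi(\omega_0)$.

Call two edges \emph{adjacent} if they are consecutive sides of a face. By the second table, the rectangles of adjacent edges share a boundary segment of positive length. Since $D$ is a domain, the inner edges are connected under adjacency, and so are the outer edges. Hence both the interior and the complement of $\G$ are connected, and $\G$ is a simply connected region, of area $O(|D|)$.

Choose $d_0$ so that all edges of the staircases $\Sigma_d$ with $d\le d_0$ are outer. We consider only configurations equal to $\omega_0$ on these staircases, and normalize $X=X_0$ there. If $\omega=\omega_0$ on all outer edges, then by connectivity the rectangles of the outer edges are the same for both. So $\pi(\omega)$ restricts to a tiling of $\G$.

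Conversely, extend a tiling of $\G$ to a tiling $\pi$ of the plane by the outer tiles of $\pi(\omega_0)$. By Sublemma~\ref{sl-layer}, we have $\pi=\pi(\omega)$ for a unique $\omega$ as above. It remains to show that $\omega=\omega_0$ on every outer edge $e$. Suppose that $X=X_0$ on one of the two faces of $e$. Then the rectangles $R_e$ for $\omega$ and for $\omega_0$ have a corresponding corner in common, so they overlap. Both consist of tiles of $\pi$, so they have the same width. Thus $\omega(e)=\omega_0(e)$, and $X=X_0$ on the other face of $e$ too. Since the outer edges are connected, this spreads from $\Sigma_{d_0}$ to all of them. We have obtained the required bijection. \qed

\section{Proof of theorems}

\subsection{Proof of Theorem~\ref{thm-main}}
By Theorem~\ref{thm-sat} and Lemmas~\ref{lem-1} and~\ref{lem-2}, tileability of skew Young diagrams by $\R(a,b,c)$ is \NP-complete for every rigid triple. The set $\R(5,1002,1004)$ consists of our three squares, so it remains to check rigidity. Suppose that
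$$5i+1002j+1004k=2011.$$
Then $j+k\le2$ and $2j+4k\equiv1\pmod5$. Of the six pairs with $j+k\le 2$, only $j=k=1$ satisfies the congruence, and then $i=1$. \qed

\subsection{Proof of Corollary~\ref{cor-rot}}
The triple $(5,1004,1002)$ is rigid as well. The set $\R(5,1004,1002)$ consists of $[5\times5]$ and the two orientations of $[1002\times1004]$. \qed

\subsection{Proof of Theorem~\ref{thm-count}}
Combine Theorem~\ref{thm-pm} with Lemmas~\ref{lem-3} and~\ref{lem-4}. \qed

\section{Final remarks and open problems}\label{s:fin}

\subsection{}
The constructions in \cite{PY,Yang,YZ} simulate Wang tiles, and the number of rectangles grows with the number of Wang tiles. In ours, the logic is stored in the phases of the strands, so more logic calls for taller tiles but not for more tiles. From~\cite{PY} we have kept the use of \textsc{$1$-in-$3$ SAT}, and the idea of routing the variables by adjacent transpositions prescribed on the boundary.

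\subsection{}
We have not tried to minimize the heights $5$, $1002$ and $1004$. The widths can be small: for example, $(4,6,7)$ is rigid. It would be interesting to find three small squares with an \NP-complete problem. We also do not know whether three bars suffice. A rigid triple cannot contain the width $1$, so Lemma~\ref{lem-2} does not extend to that case.

\subsection{}
Unlike the counting reduction in~\cite{PY}, ours is not parsimonious. By R\'emila's theorem, a parsimonious reduction from \textsc{\#SAT} to tilings of simply connected regions by two rectangles would imply $\textup{P}=\NP$.

The full conjecture in \cite[\S7.7]{PY} asserts \SP-completeness for every pair of a horizontal and a vertical bar of lengths at least $2$, other than the two dominoes. Theorem~\ref{thm-count} gives the predicted number of tiles, but we do not prove the statement about bars. For regions with holes, \SP-completeness for two bars is due to Horiyama, Ito, Nakatsuka, Suzuki and Uehara~\cite{H+}.

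\subsection{}
Square ice is the six-vertex model with equal weights. The complexity of that model on arbitrary planar graphs is classified in~\cite{CFS}. In Lemma~\ref{lem-3} the graph is a piece of the grid without holes, so only the boundary is at our disposal.

The proof of that lemma draws on several known ideas. Interpolation in counting reductions goes back to Valiant~\cite{Val}. The exterior algebra limit is a form of the determinant formula for nonintersecting paths~\cite{GV}. Encoding matchings by commuting $2$-forms is close to the expression of the permanent as a mixed discriminant (see~\cite{Gur}). In Lemma~\ref{lem-4}, the empty configuration gives the classical Pythagorean tiling by two squares.

\end{document}
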